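\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\leqsp}{\leq^{\mathrm{sprs}}}
\newcommand{\lesssimsp}{\lesssim^{\mathrm{sprs}}}
\newcommand{\equivsp}{\equiv^{\mathrm{sprs}}}
\renewcommand\labelenumi{(\roman{enumi})}

\title{Simpler Fine-Grained Reductions for Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal and Ramachandran gave sparsity preserving reductions among graph problems with $\tilde O(mn)$ time algorithms. In directed graphs these lead from MWC (minimum weight cycle) to second simple shortest path, Replacement Paths, Radius, Eccentricities and Betweenness Centrality. In undirected graphs they lead from MWC to APSD (all pairs shortest distances). We give short, self-contained proofs of both theorems.

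In the directed case we replace the bit-encoding gadget by a single vertex. One graph then serves for all five target problems, and the reductions to Radius and Eccentricities become linear time.

In the undirected case we consider the vertex of a cycle that is farthest from a source. This removes the need for critical edges, second shortest paths, predecessor matrices and an approximation algorithm for MWC, and it retains the bounds of the original theorem.
\end{abstract}

\section{Introduction}

Many path problems on a graph with $n$ vertices and $m$ edges can be solved in $\tilde O(mn)$ time. A large number of them are equivalent under sub-cubic reductions~\cite{WW10,AGW15}, but those reductions usually create dense graphs. Agarwal and Ramachandran~\cite{AR18} related these problems by reductions that preserve sparsity. Their main result places directed MWC below a collection of directed path problems. Lincoln, Vassilevska Williams and Williams~\cite{LVW18} later used it to transfer lower bounds from minimum weight clique to the whole collection. The other central result of~\cite{AR18} reduces undirected MWC to APSD.

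The difficult steps in the directed theorem are the reductions to Radius, Eccentricities and Betweenness Centrality. They must hide the unwanted entries of a distance matrix without adding an edge for each entry. In~\cite{AR18} this is done with the bit-encoding gadget of~\cite{AGW15}, which adds $\Theta(\log n)$ vertices and up to $\Theta(n\log n)$ edges.

The undirected proof starts from the critical edge lemma of Roditty and Vassilevska Williams~\cite{RW11}. It shows that the two sides of a minimum weight cycle are a shortest path and a second simple shortest path, and it recognizes such pairs of paths by comparing predecessor matrices. Since APSD does not return predecessors, it obtains them from the approximation algorithm of Lingas and Lundell~\cite{LL09}.

Among later papers, Chechik and Nechushtan~\cite{CN20} gave another reduction from Replacement Paths to shortest cycles, and Dalirrooyfard et al.~\cite{DJVW22} related shortest cycles to the distances between $O(n)$ given pairs. We know of no simplification of the steps described in the previous two paragraphs. In this paper we simplify those steps and prove both theorems from first principles.

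\section{Our Contributions}

Graphs are simple, and $d_G(x,y)$ is the distance from $x$ to $y$ in $G$. Undirected graphs have positive real weights, and $\rho$ is the ratio of the largest weight to the smallest. Directed graphs have nonnegative weights, as do the graphs constructed in~\cite{AR18}. Logarithms are to base 2, and all reductions are deterministic. The problems are defined in Appendix~\ref{sec:defs}.

\begin{definition}[\textbf{Sparse Reductions}~\cite{AR18}]
We write $X\leqsp_f Y$ if $X$ can be solved in $O(f)$ time plus $O(1)$ calls to $Y$ on graphs with $O(n)$ vertices and $O(m+n)$ edges. We write $X\equivsp_f Y$ if this holds in both directions. We write $X\lesssimsp_f Y$ if these bounds hold up to factors polylogarithmic in $n$ and logarithmic in the weights.
\end{definition}

\begin{table}[ht]
\small
\centering
\begin{tabular}{|l|l|l|}
\hline
\textsc{Target} & \textsc{Proof in~\cite{AR18}} & \textsc{Proof Here}\\
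\hline\hline
APSD & critical edge, second shortest paths, & farthest vertex of a cycle\\
(undirected) & predecessor matrices, algorithm of~\cite{LL09} & \\
\hline
Radius, Eccentricities & bit-encoding, $O(m+n\log n)$ edges & one vertex, $O(m+n)$ edges\\
\hline
Betweenness Centrality & bit-encoding, $O(m+n\log n)$ edges & one vertex, $O(m+n)$ edges\\
\hline
\end{tabular}
\caption{The steps in which the proofs differ.}
\end{table}

\paragraph{(a) Undirected Graphs.}
Let $b=\lceil\log n\rceil$ and $K=\lfloor\log\rho\rfloor+1$. The following is Theorem~2.2 of~\cite{AR18}, with the processing time lowered from $O(n^2\log n\log(n\rho))$.\footnote{The number of calls is written there as $2\log n\log\rho$, and the construction rounds both logarithms up. We have $K=\lceil\log\rho\rceil$ unless $\rho$ is a power of 2. In that case the weight ranges of~\cite{AR18} also need one more range to cover the lightest edges.}

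\begin{theorem}\label{thm:undir}
Undirected MWC can be solved with at most $2bK$ calls to APSD and $O(n^2bK)$ additional time. Each call is on an undirected graph with $2n$ vertices and at most $2m$ edges, built in $O(m+n)$ time. Each of its edges is a copy of an input edge with the same weight, so its weight ratio is at most $\rho$. In particular, MWC $\lesssimsp_{n^2}$ APSD.
\end{theorem}

From~\cite{AR18} we keep the form of the queried graphs: a second copy of the vertex set, with edges sampled by one bit and one weight range. Our threshold test is a strict version of one of their tests. What is new is that this test alone, applied to both sides of the cycle, is enough. The same algorithm gives Theorem~2.3 of~\cite{AR18}, with APSD in place of APSP.

\begin{theorem}\label{thm:ansc}
For unweighted undirected graphs, ANSC $\lesssimsp_{n^2}$ APSD, and ANSC has an $\tilde O(n^\omega)$ time algorithm, where $\omega$ is the exponent of matrix multiplication.
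\end{theorem}

\paragraph{(b) Directed Graphs.}
The following is Theorem~2.4 of~\cite{AR18}, with $\lesssimsp$ strengthened to $\leqsp$ in parts (i) and (ii).

\begin{theorem}[\textbf{Directed Graphs}]\label{thm:dir}
For directed graphs with nonnegative weights:
\begin{enumerate}
\item MWC $\leqsp_{m+n}$ 2-SiSP $\leqsp_{m+n}$ Replacement Paths $\equivsp_{m+n}$ ANSC $\leqsp_{m+n}$ Eccentricities;
\item 2-SiSP $\leqsp_{m+n}$ Radius $\leqsp_{m+n}$ Eccentricities;
\item 2-SiSP $\lesssimsp_{m+n}$ Betweenness Centrality.
\end{enumerate}
\end{theorem}

As in~\cite{AR18}, part (iii) is a binary search, which makes $O(\log(nM))$ calls for integer weights at most $M$. Parts (i) and (ii) allow real weights.

Our construction uses edge weights that vary linearly with an index. Such weights appear in the reductions to 2-SiSP in~\cite{WW10,AR18}. We observe that they already hide the entries on one side of the diagonal of the distance matrix. For Radius and Eccentricities, one vertex with the opposite slope hides the other side. For Betweenness Centrality, the other side contributes a known constant. The resulting weights can exceed those in~\cite{AR18} by a factor polynomial in $n$, which the theorem permits.

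\paragraph{Roadmap.}
Section~\ref{sec:undir} proves Theorems~\ref{thm:undir} and~\ref{thm:ansc}. Section~\ref{sec:dir} proves Theorem~\ref{thm:dir} and can be read independently. Appendix~\ref{sec:rho}, which is not needed for these theorems, removes the dependence on $\rho$ from Theorem~\ref{thm:undir}.

\section{Weighted Undirected Graphs: MWC $\lesssimsp_{n^2}$ APSD}\label{sec:undir}

Let $G=(V,E,w)$ and $d=d_G$. We view each edge $\{x,z\}$ as two \emph{arcs} $(x,z)$ and $(z,x)$, and we call $z$ the \emph{head} of $(x,z)$. For a set $A$ of arcs, form $G_A$ from $G$ by adding a copy $z'$ of every vertex $z$, and an edge $\{x,z'\}$ of weight $w(x,z)$ for every $(x,z)\in A$. Erasing primes turns a walk in $G_A$ into a walk in $G$ of equal weight, so distances within $V$ are unchanged. Hence one APSD call on $G_A$ returns $d$ and all the values
\begin{equation}\label{eq:f}
f_A(s,z):=d_{G_A}(s,z')=\min\{\,d(s,x)+w(x,z) : (x,z)\in A\,\}.
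\end{equation}

Let $\mu(A)$ be the least weight in $A$, and call $A$ \emph{narrow} if all its weights are less than $2\mu(A)$. A \emph{separating family} is a family of partitions of the arcs into narrow classes, such that any two arcs with the same head lie in different classes of some partition. Given such a family, we run the following algorithm.

\begin{quote}
\textbf{MWC-to-APSD.} For each partition and each pair $s,z\in V$, \emph{keep} the classes $A$ with
\[
f_A(s,z)<d(s,z)+2\mu(A).
\]
If at least two classes are kept, the sum of their two smallest values $f_A(s,z)$ is a \emph{candidate at $z$}. Return the smallest candidate, or $\infty$ if there is none.
\end{quote}

\begin{lemma}\label{lem:mwc}
For every separating family, MWC-to-APSD returns the minimum weight of a cycle.
\end{lemma}

\begin{proof}
\textit{(i) Every candidate is at least the weight of some cycle.}
By~\eqref{eq:f}, a kept value is the weight of a walk that follows a shortest path from $s$ to some $x$ and then an arc $(x,z)\in A$. This walk never \emph{backtracks}, that is, it never follows an arc immediately by its reverse. Otherwise the shortest path would end with $(z,x)$, and the walk would weigh $d(s,z)+2w(x,z)$, which is too much to be kept. Two kept classes thus give two different non-backtracking walks from $s$ to $z$. A forest has at most one such walk, so their union contains a cycle.

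\textit{(ii) For every cycle $C$, some candidate is at most $w(C)$.}
Take any $s$ on $C$, and let $z$ be a vertex of $C$ that maximizes $d(s,z)$. Then $z\ne s$. The two paths from $s$ to $z$ along $C$ end with different arcs $(x,z)$ and $(y,z)$, which some partition puts in different classes $A$ and $B$. Since $d(s,x)\le d(s,z)$ and $A$ is narrow,
\[
f_A(s,z)\le d(s,x)+w(x,z)<d(s,z)+2\mu(A).
\]
So $A$ is kept, and likewise $B$. Each of the two values is at most the weight of the corresponding path along $C$, so their sum is at most $w(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undir}]
Number the arcs $-m,\dots,m-1$ so that arcs with the same head are consecutive. Label each arc with its number modulo $2^b$, written with $b$ bits. Arcs with the same head get different labels, since $n\le 2^b$. The numbers $r$ and $-1-r$ get complementary labels, so each bit takes each value on exactly $m$ arcs.

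The \emph{level} of an arc $a$ is $\lfloor\log(w(a)/w_{\min})\rfloor\in\{0,\dots,K-1\}$, where $w_{\min}$ is the least edge weight. For $1\le i\le b$, partition the arcs by their level and the $i$-th bit of their label. This is a separating family with at most $2bK$ classes in all, each with at most $m$ arcs. So every $G_A$ has the stated size and weights. Each class costs one APSD call and $O(n^2)$ further time, and Lemma~\ref{lem:mwc} gives correctness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ansc}]
Run the same algorithm with unit weights. We claim that the smallest candidate at $z$ is the length of a shortest cycle through $z$.

A kept value comes from a neighbor $x$ of $z$ with $d(s,x)\le d(s,z)$, so a shortest path from $s$ to $x$ avoids $z$. Two kept classes therefore connect two different neighbors of $z$ in $G-z$. This gives a cycle through $z$ that is no longer than the candidate.

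Conversely, let $C$ be a shortest cycle through $z$, of length $q$. Choose $s$ on $C$ so that the two paths from $s$ to $z$ along $C$ have lengths $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$. A shortest path from $s$ to $z$ differs in its last edge from one of the two, and their union contains a cycle through $z$. Hence $q\le d(s,z)+\lceil q/2\rceil$, and so $\lceil q/2\rceil\le d(s,z)+1$. In a partition that separates the two arcs of $C$ with head $z$, both their classes are therefore kept, and the candidate is at most $q$.

Finally, Seidel's algorithm~\cite{Seidel95} solves APSD on a connected unweighted undirected graph in $\tilde O(n^\omega)$ time. We apply it to the components of the at most $2b$ graphs $G_A$.
\end{proof}

\section{Weighted Directed Graphs}\label{sec:dir}

We pass through the $n$-pairs shortest paths problem (see~\cite{DJVW22}), which we call \emph{Pairs}. Its input is a directed graph $H$ with $k=O(n)$ pairs of vertices $(a_i,b_i)$, $0\le i<k$, and its output is the distances $\delta_i=d_H(a_i,b_i)$. \emph{Min-Pairs} asks only for $\min_i\delta_i$.

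We use one standard fact. Let $P=\langle s=v_0,\dots,v_l=t\rangle$ be a shortest path in a graph $G$, and let $r_j$ be the distance from $s$ to $t$ without the edge $e_j=(v_{j-1},v_j)$. A \emph{detour} for $e_j$ is a path from some $v_p$ to some $v_q$, with $p<j\le q$, that has no edge and no internal vertex on $P$.

\begin{observation}\label{obs:detour}
The value $r_j$ is the minimum of $d_G(s,v_p)+w(R)+d_G(v_q,t)$ over the detours $R$ for $e_j$. The answer to 2-SiSP is $\min_j r_j$.
\end{observation}

\begin{proof}
A detour extends along $P$ to an $s$-$t$ path that avoids $e_j$. Conversely, every such path contains a detour: take its first vertex $v_q$ with $q\ge j$, and the last vertex of $P$ that it visits before $v_q$. For the second claim, every simple $s$-$t$ path other than $P$ misses some $e_j$.
\end{proof}

\paragraph{I. \underline{Reductions to Pairs}.}
The two constructions in this part are known. The first is from~\cite{AR18}, and the second is the usual splitting of vertices (see~\cite{DJVW22}).

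\begin{lemma}\label{lem:in}
Replacement Paths $\leqsp_{m+n}$ ANSC $\leqsp_{m+n}$ Pairs. Moreover, MWC $\leqsp_{m+n}$ Min-Pairs and 2-SiSP $\leqsp_{m+n}$ Min-Pairs.
\end{lemma}

\begin{proof}
Delete the edges of $P$ and add a chain $z_l\to\dots\to z_1$ of weight 0. For each $j$ add an edge $z_j\to v_{j-1}$ of weight $d_G(s,v_{j-1})$ and an edge $v_j\to z_j$ of weight $d_G(v_j,t)$. These weights are prefix and suffix sums along $P$. We claim that a shortest cycle through $z_j$ has weight $r_j$.

An optimal detour for $e_j$ gives the cycle
\[
z_j\to\dots\to z_{p+1}\to v_p\rightsquigarrow v_q\to z_q\to\dots\to z_j
\]
of weight $r_j$. Conversely, follow a cycle from $z_j$. Chain edges lower the index, so the cycle must use an edge $v_q\to z_q$ with $q\ge j$. Consider the first such edge. The preceding exit from the chain is an edge $z_{p+1}\to v_p$ with $p<j$. The portion from $z_{p+1}$ to $z_q$ has the weight of an $s$-$t$ walk that avoids $e_j$, so the cycle weighs at least $r_j$.

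To reduce ANSC to Pairs, give each vertex $v$ a copy $v'$ with the same incoming edges and no outgoing edges. The distance from $v$ to $v'$ is the weight of a shortest cycle through $v$. The minimum over all pairs $(v,v')$ solves MWC. After both constructions, the minimum over the pairs $(z_j,z_j')$ solves 2-SiSP.
\end{proof}

\paragraph{II. \underline{Reductions from Pairs}.}
Let $N$ be one more than the total edge weight of $H$, and let $Q=3N$. Add to $H$ a vertex joined to and from every other vertex by edges of weight $N$. Finite distances are unchanged and infinite ones become $2N$. So we may assume that all distances in $H$ are less than $Q$.

Form $H^*$ from $H$ by adding, for $0\le i<k$, a source $x_i$, a sink $y_i$, and the edges
\[
x_i\to a_i\ \text{ of weight }(k-i)Q,\qquad b_i\to y_i\ \text{ of weight }(k+i)Q.
\]
Let $T=2kQ$. The distance from $x_i$ to $y_j$ in $H^*$ is $D(i,j)=T+(j-i)Q+d_H(a_i,b_j)$. Thus
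\begin{equation}\label{eq:D}
D(i,j)<T\ \text{ if } j<i,\qquad D(i,i)=T+\delta_i<T+Q,\qquad D(i,j)\ge T+Q\ \text{ if } j>i.
\end{equation}
Each reduction below adds one path or one vertex to $H^*$.

\begin{lemma}\label{lem:out}
The following reductions hold.
\begin{enumerate}
\item Pairs $\leqsp_{m+n}$ Replacement Paths, and Min-Pairs $\leqsp_{m+n}$ 2-SiSP.
\item Pairs $\leqsp_{m+n}$ Eccentricities, and Min-Pairs $\leqsp_{m+n}$ Radius.
\item For integer weights, Min-Pairs $\lesssimsp_{m+n}$ Betweenness Centrality.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} Add the path $P=\langle x_0,y_0,x_1,y_1,\dots,x_{k-1},y_{k-1}\rangle$ with edges of weight 0. Every detour runs through $H$ from some $x_i$ to some $y_j$ with $i\le j$. By~\eqref{eq:D} it can weigh less than $T+Q$ only if $i=j$, and then it is a detour only for the edge $(x_i,y_i)$. By Observation~\ref{obs:detour}, the replacement path for $(x_i,y_i)$ has weight $T+\delta_i$, and the answer to 2-SiSP is $T+\min_i\delta_i$.

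\smallskip
\textit{(ii)} Add instead a vertex $h$ and, for every $i$, the edges
\[
x_i\to h\ \text{ of weight } iQ,\qquad h\to y_i\ \text{ of weight } T+Q-iQ,\qquad h\to x_i\ \text{ of weight } kQ.
\]
A path from $h$ to $y_j$ through $H$ weighs at least $kQ+Q+kQ=T+Q$, so the direct edge is a shortest path. Therefore
\[
d(x_i,y_j)=\min\{\,D(i,j),\ T+(i-j+1)Q\,\}.
\]
For $j<i$ the first term is less than $T$. For $j>i$ the second term is at most $T$. For $j=i$ the minimum is $T+\delta_i$. The remaining vertices are within distance $T$ of $x_i$: those of $H$ through $a_i$, and $h$ and the sources through the edge $x_i\to h$. So $x_i$ has eccentricity $T+\delta_i$.

The eccentricity of $h$ is at least $d(h,y_0)=T+Q$, and the sinks and the vertices of $H$ cannot reach $h$. So the radius is $T+\min_i\delta_i$.

\smallskip
\textit{(iii)} Fix $q\in\{\frac12,\frac32,\dots,Q-\frac12\}$. Add instead a vertex $h$ with edges $x_i\to h$ of weight 0 and $h\to y_i$ of weight $T+q$, for every $i$. (Doubling all weights makes them integers again.) The only paths with $h$ as an internal vertex are the paths $\langle x_i,h,y_j\rangle$. Such a path is the unique shortest path if $D(i,j)>T+q$, and otherwise it is not a shortest path, since equality is impossible. By~\eqref{eq:D},
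\[
BC(h)=\binom k2+\bigl|\{\,i:\delta_i>q\,\}\bigr|.
\]
One call therefore decides whether $\min_i\delta_i>q$, and binary search finds the minimum with $O(\log Q)$ calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
The reductions from 2-SiSP to Replacement Paths and from Radius to Eccentricities take the minimum of the output. All the others follow from Lemmas~\ref{lem:in} and~\ref{lem:out}. In part (iii), $\log Q=O(\log(nM))$.
\end{proof}

\paragraph{Conditional Hardness.}
The MWC Conjecture of~\cite{AR18} says that directed MWC has no $O(m^\alpha n^\beta)$ time algorithm with $\alpha+\beta<2$. Starting from an MWC instance with $m\ge n-1$, every graph above has $\Theta(n)$ vertices and $\Theta(m)$ edges. So the conjecture rules out such an algorithm for each problem in Theorem~\ref{thm:dir}, with the factor $\log(nM)$ absorbed as in~\cite{AR18}. The same holds for 2-SiSC: if we add a vertex with edges of weight 0 from $t$ and to $s$, the simple cycles through it correspond to the simple $s$-$t$ paths. This is Theorem~2.6 of~\cite{AR18}.

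\appendix
\section{Appendix}

\subsection{Definitions of Graph Problems}\label{sec:defs}

As in the reductions of~\cite{AR18}, path and cycle problems ask for weights. The answer is $\infty$ if the path or cycle does not exist.

\begin{description}
\item[APSD, APSP.] APSD asks for all distances. APSP also asks for the last edge of a shortest path for each pair.
\item[MWC, ANSC, 2-SiSC.] These ask, respectively, for a lightest simple cycle, a lightest simple cycle through each vertex, and a second lightest simple cycle through a given vertex.
\item[Replacement Paths, 2-SiSP.] As in~\cite[Section~4]{AR18}, the input includes a shortest $s$-$t$ path $P$. (Otherwise one run of Dijkstra's algorithm finds it.) Replacement Paths asks, for each edge of $P$, for a shortest $s$-$t$ path without that edge. 2-SiSP asks for a shortest simple $s$-$t$ path other than $P$.
\item[Eccentricities, Radius.] The eccentricity of $x$ is $\max_y d_G(x,y)$. The first problem asks for all eccentricities, and the second for the smallest.
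\item[Betweenness Centrality.] For a given vertex $h$, $BC(h)$ is the sum, over ordered pairs of other vertices that are joined by a path, of the fraction of their shortest paths that contain $h$. In Lemma~\ref{lem:out}(iii) every contributing pair has a unique shortest path. So $BC(h)$ is a count of pairs, as in~\cite{AGW15,AR18}, however ties elsewhere are broken.
\end{description}

\subsection{Removing the Weight Ratio: Undirected Graphs}\label{sec:rho}

Lemma~\ref{lem:mwc} allows any separating family, and a different choice makes the number of calls independent of $\rho$. We set aside the lightest edges and apply the Moore bound to them. This is a standard device for shortest cycles; see~\cite{Goyal26} for a recent use.

\begin{lemma}
Theorem~\ref{thm:undir} also holds with $O(\log n\log\log n)$ calls and $O(n^2\log n\log\log n)$ additional time.
\end{lemma}

\begin{proof}
Let $L$ consist of the $\min(m,2n)$ lightest edges, and let $W$ be the largest weight in $L$. Suppose first that $m>2n$. Repeatedly deleting vertices of degree at most 2 from $(V,L)$ removes at most $2(n-1)$ edges, so it leaves a nonempty subgraph of minimum degree at least 3. From any vertex of this subgraph there are more than $2^b\ge n$ non-backtracking walks with $b$ edges. Two of them end at the same vertex, and their union contains a cycle of weight at most $2bW$. We may therefore delete from $G$ all edges heavier than $2bW$.

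Now, for any $m$, all edges outside $L$ have weights in $[W,2bW]$. Partition their arcs as in the proof of Theorem~\ref{thm:undir}, with $O(\log b)$ levels. Add each arc of $L$ to every partition as a class of its own. The result is a separating family. A singleton class has finite values only at its head, and~\eqref{eq:f} gives these directly from $d$, which takes one call. So the singletons cost $O(n^2)$ time per partition, and there are $O(b\log b)$ other classes.
\end{proof}

\end{document}
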